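\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\gep}{\epsilon}
\newcommand{\gl}{\lambda}
\newcommand{\unwt}{{\rm unwt}}
\newcommand{\sym}{{\rm sym}}

\begin{document}

\title[A short proof of Miller's orthogonal test]{A Short Proof of Miller's Orthogonal Test of the Ratios Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26 (primary), 11F11, 11M50 (secondary).}
\keywords{Ratios Conjecture, $1$-level density, newforms, Kloosterman sums}

\begin{abstract}
Miller showed under GRH that the 1-level density of the newforms of weight $k$ and prime level $N$ matches the prediction of the Ratios Conjecture with a power saving, for Fourier support in $(-2,2)$, both with and without the Petersson weights. We give a short proof with the same error terms. His unconditional, conditional and unweighted results all follow from one estimate, which comes from applying Cauchy--Schwarz to the primes in residue classes. We also prove his results for level one, in a stronger form.
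\end{abstract}

\maketitle

\section{Introduction}

Many arithmetic questions depend on the zeros of $L$-functions near the central point. Katz and Sarnak \cite{KS} proposed that in a family these zeros are distributed like the eigenvalues of large random matrices from a classical compact group. For holomorphic newforms, Iwaniec, Luo and Sarnak \cite{ILS} confirmed this for the 1-level density with Fourier support in $(-2,2)$, assuming the Generalized Riemann Hypothesis (GRH).

Random matrices account only for the leading term. The Ratios Conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ} (see also \cite{CS}) predicts the arithmetic lower order terms as well. Miller \cite{Mil} computed its prediction for newforms and verified it with a power saving. Miller and Montague \cite{MM} then treated the families split by sign. Devin, Fiorilli and S\"odergren sharpened the results at level one \cite{DFS1}, and used zero density estimates to enlarge the unconditional support at prime level \cite{DFS2}.

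Our purpose is to give a simpler proof of Miller's results. After stating them we describe what is simplified and what is borrowed.

\subsection{Notation}

Let $H_k^\ast(N)$ be the set of normalized newforms of even weight $k$ and level $N$, with Hecke eigenvalues $\gl_f(n)$. Sums over $f$ run over this set. Either $k$ is fixed and $N$ is a large prime, or $N=1$ and $k$ is large. Put $R=k^2N$ and $e(x)=e^{2\pi ix}$. The functional equation is
\[
L(\tfrac12+r,f)=\gep_fX(r)L(\tfrac12-r,f),\qquad
X(r)=\Big(\frac{4\pi^2}{N}\Big)^{r}\,\frac{\Gamma(k/2-r)}{\Gamma(k/2+r)},
\]
where $\gep_f=i^k\mu(N)\gl_f(N)\sqrt N$ and $\gl_f(N)^2=1/N$.

Fix an even Schwartz function $\phi$ with ${\rm supp}(\hphi)\subset(-\sigma,\sigma)$; by linearity we may take $\phi$ real. Writing the non-trivial zeros of $L(s,f)$ as $\frac12+i\gamma_f$, set
\[
D(f;\phi)=\sum_{\gamma_f}\phi\Big(\gamma_f\frac{\log R}{2\pi}\Big),\qquad
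F(x)=\frac{2}{\log R}\,\hphi\Big(\frac{\log x}{\log R}\Big),\qquad
g(r)=\phi\Big(\frac{r\log R}{2\pi i}\Big).
\]
Since $g(r)=\int\hphi(u)R^{ur}du$, integration by parts and Fourier inversion give
\begin{equation}\label{eq:g}
g(r)\ll \frac{R^{\sigma|\Re r|}}{(1+|r|\log R)^{A}},\qquad
\frac1{\pi i}\int_{(\eta)}x^{-r}g(r)\,dr=F(x).
\end{equation}
Throughout, $A$ is arbitrarily large and $\gep>0$ is arbitrarily small. Implied constants may depend on them, on the fixed test functions, on $\sigma$, and on $k$ when $k$ is fixed.

\subsection{Weights}

The Petersson weights and their total mass are
\[
\omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}(f,f)_N},\qquad \omega=\sum_f\omega_f,
\]
where $(f,f)_N=\int_{\Gamma_0(N)\backslash\mathbb H}|f|^2y^{k-2}dx\,dy$. The weighted and unweighted 1-level densities are
\[
D(\phi)=\frac1\omega\sum_f\omega_fD(f;\phi),\qquad
D^{\unwt}(\phi)=\frac1{|H_k^\ast(N)|}\sum_fD(f;\phi).
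\]

\subsection{Main results}

The predictions are built from
\begin{align*}
G(\phi)&=\frac1{\log R}\int_{-\infty}^\infty\Big(\log\frac N{4\pi^2}+2\frac{\Gamma'}{\Gamma}\Big(\frac k2+\frac{2\pi it}{\log R}\Big)\Big)\phi(t)\,dt,\\
W(\phi)&=G(\phi)+\sum_p\frac{\log p}{p}F(p^2),\\
W^{\unwt}(\phi)&=G(\phi)+\sum_{p\ne N}\sum_{j\ge1}\frac{(p-1)\log p}{p^{2j}}F(p^{2j}),\\
M(\phi)&=-\frac{i^k}{\pi i}\int_{(\eta)}\frac{X(r)B(r)}{N^{1+r}}\,g(r)\,dr,\qquad
B(r)=\prod_p\Big(1+\frac1{(p-1)p^{2r}}\Big).
\end{align*}
The last integral has the same value for all $0<\eta<k/2$. The next four theorems correspond, in order, to Theorems 1.2, 1.4, 1.6 and 1.8 of \cite{Mil}.

\begin{thm}\label{thm:pred}
Under GRH, the Ratios Conjecture predicts
\[
D(\phi)=W(\phi)+M(\phi)+O\big((kN)^{-1/2+\gep}\big).
\]
Unconditionally, $M(\phi)\ll1/N$ for $N$ prime, and $M(\phi)\ll(2\pi e\,k^{\sigma-1})^{k-1}$ for $N=1$.
\end{thm}

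\begin{rek}
The last bound implies Miller's bound $2009^kk^{-(1-4\sigma)k/3}$. We have corrected misprints in his gamma factors (compare \cite[Lemma 2.1]{DFS2}) and an immaterial sign at level one. He writes $M(\phi)$ on the line $\Re r=0$, which meets the pole of $B$. We pass to the right of the pole, as the derivation requires and as is done in \cite{MM}. For prime $N$ the difference is $O(1/N)$.
\end{rek}

The main theorem is the following.

\begin{thm}\label{thm:level}
Let $k$ be fixed, let $N\to\infty$ through the primes, and let $\sigma<2$.
\begin{itemize}
\item \emph{(Limited support)} Unconditionally,
\[
D(\phi)=W(\phi)+M(\phi)+O\big(N^{\sigma-3/2+\gep}+N^{\sigma/2-1+\gep}\big).
\]
\item \emph{(Extended support)} Under GRH for Dirichlet $L$-functions, including $\zeta(s)$,
\[
D(\phi)=W(\phi)+M(\phi)+O\big(N^{\sigma/2-1+\gep}\big).
\]
\end{itemize}
\end{thm}

At level one, fix a real smooth $h$ compactly supported in $(0,\infty)$, and write
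\[
\langle Q\rangle_K=\frac1K\sum_{k\ {\rm even}}h\Big(\frac{k-1}K\Big)Q_k
\]
for the average of a quantity $Q=Q_k$. By Hypothesis S we mean the form of the hypothesis of \cite{ILS} that Miller assumes: uniformly for $x\ge1$, $c\ge1$ and $(b,c)=1$,
\begin{equation}\label{eq:S}
\sum_{p\le x,\ p\equiv b\bmod c}e(2\sqrt p/c)\ll x^{1/2+\gep}.
\end{equation}

\begin{thm}\label{thm:weight}
Let $N=1$ and $\mathcal E=D(\phi)-W(\phi)-M(\phi)$.
\begin{itemize}
\item \emph{(Limited support)} If $\sigma<1$, then $\mathcal E\ll k^{-A}$.
\item \emph{(Extended support)} If $\sigma<2$, then $\langle\mathcal E\rangle_K\ll K^{-A}$.
\item \emph{(Hypothesis S)} If $\sigma\ge2$ and \eqref{eq:S} holds, then $\langle\mathcal E\rangle_K\ll K^{3\sigma/2-4+\gep}$.
\end{itemize}
\end{thm}

\begin{rek}
Miller obtains agreement for $\sigma<1/4$, and in the ranges $\sigma<1$, $2$ and $22/9$ provided $M(\phi)$ is small. Theorem \ref{thm:weight} needs no such proviso and has smaller error terms. His average carries an extra factor $12|H_k^\ast(1)|/(k-1)=1+O(1/k)$. Under GRH, which he assumes, this changes the result by $O(K^{-1}\log K)$, which is within his error terms.
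\end{rek}

\begin{thm}\label{thm:unwt}
Let $k$ be fixed, let $N\to\infty$ through the primes, and let $\sigma<2$. Assume GRH for Dirichlet $L$-functions and for all $L(s,f)$. The Ratios Conjecture predicts $D^{\unwt}(\phi)=W^{\unwt}(\phi)+O(N^{-1/2+\gep})$, and in fact
\[
D^{\unwt}(\phi)=W^{\unwt}(\phi)+O\big(N^{-(2-\sigma)/6+\gep}\big).
\]
Moreover
\[
D(\phi)-D^{\unwt}(\phi)=\frac{2\hphi(0)}{\log R}\sum_p\frac{\log p}{p(p+1)}+O\Big(\frac1{\log^2R}\Big).
\]
\end{thm}

\begin{rek}\label{rek:trivial}
There are $O(\log(R+|T|))$ zeros with $|\gamma_f-T|\le1$ \cite[Proposition 5.7]{IK}, so GRH for $L(s,f)$ gives $D(f;\phi)\ll\log R$. Under Miller's hypotheses the conditional bounds at prime level are therefore trivial for $\sigma\ge2$, and nothing is lost by assuming $\sigma<2$.
\end{rek}

Miller separates primes, squares and higher prime powers, and estimates each class once with the weights and once without. For extended support he imports the Bessel--Kloosterman analysis of \cite[\S\S5--7]{ILS}. We instead prove one estimate, Lemma \ref{lem:twist}, for the whole sum over prime powers twisted by $\gl_f(m)$. The case $m=1$ is Theorem \ref{thm:level}, and a sum over $m=\ell^2$ gives Theorem \ref{thm:unwt}, with the new lower order terms coming from the diagonal. The two parts of Theorem \ref{thm:level} correspond to two values of a free parameter in the inequality \eqref{eq:CS}. The only property of the Bessel function used at prime level is that $J_{k-1}(z)/z$ is entire. We need no Gauss sums, Bessel asymptotics, explicit basis of oldforms, or separate estimate for unweighted traces.

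The framework of explicit formula and Petersson formula is that of \cite{ILS}, and the formal computation of the prediction follows \cite{CS,Mil}. The conditional half of Lemma \ref{lem:kloos} is a weak form of \cite[Lemma 6.1]{ILS}, which is proved there with Gauss sums. The variance bound that we use in their place goes back to Tur\'an \cite{Tu}. Prime powers are also kept together in \cite{DFS2}, where the argument continues through Gauss sums and sums over zeros. Removing the weights by truncating $L(1,\sym^2f)$ is the method of \cite{KM,ILS}. Sources for level one are given in \S\ref{sec:one}.

We derive the prediction in \S\ref{sec:ratios} and \S\ref{sec:pred}. Theorem \ref{thm:level} is proved in \S\ref{sec:prime}, Theorem \ref{thm:weight} in \S\ref{sec:one}, and Theorem \ref{thm:unwt} in \S\ref{sec:unwt}. Appendix \ref{sec:pet} removes the oldforms from the Petersson formula.

\section{The Ratios Conjecture}\label{sec:ratios}

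The conjecture concerns the average $\mathcal R(\alpha,\gamma)$ of $L(\frac12+\alpha,f)/L(\frac12+\gamma,f)$ over the family. Its main term is defined by a formal recipe, which we take in the form used in \cite{Mil}.
\begin{enumerate}
\item Replace the numerator by the two sums, of length about $\sqrt R$, in its approximate functional equation. Expand $1/L(\frac12+\gamma,f)$ as a Dirichlet series.
\item Replace each average of Hecke eigenvalues by its main term. With the Petersson weights, the main term for $\gl_f(n)$ is $1$ if $n=1$, and is $0$ if $n>1$ and $(n,N)=1$. For prime $N$, terms with an odd power of $\gl_f(N)$ are dropped.
\item Complete the resulting Euler products over all primes.
\end{enumerate}
The conjecture asserts that the result equals $\mathcal R(\alpha,\gamma)$ up to $O((kN)^{-1/2+\gep})$ when $|\Re\alpha|<1/4$, $1/\log R\ll\Re\gamma<1/4$, and the imaginary parts are $O((kN)^{1-\gep})$. By Cauchy's formula, the same accuracy then holds for $\mathcal R'(r)=\partial_\alpha\mathcal R(\alpha,\gamma)|_{\alpha=\gamma=r}$ when $\Re r\asymp1/\log R$.

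\begin{lem}\label{lem:recipe}
The main term that the recipe gives for $\mathcal R'(r)$ is
\[
\sum_p\frac{\log p}{p^{1+2r}}-\frac{i^kX(r)B(r)}{N^{1+r}}.
\]
\end{lem}

\begin{proof}
Put $x=p^{-1/2-\alpha}$ and $y=p^{-1/2-\gamma}$. The local factor of the ratio at $p\nmid N$ is
\begin{equation}\label{eq:local}
\frac{1-\gl_f(p)y+y^2}{1-\gl_f(p)x+x^2}=\frac yx+\Big(1-\frac yx\Big)(1-xy)\sum_{j\ge0}\gl_f(p^j)x^j.
\end{equation}
Step (2) replaces the series by $1$, leaving $1-xy+y^2$. A prime level $N$ exceeds the length of the sums, so it enters only through the factor $1-\gl_f(N)N^{-1/2-\gamma}$ of $1/L$. Step (2) replaces this factor by $1$, and its product with $\gep_f$ by $i^kN^{-1-\gamma}$. For $N=1$ the latter expression is just $\gep_f$. The recipe therefore gives
\[
E(\alpha,\gamma)+\frac{i^kX(\alpha)}{N^{1+\gamma}}E(-\alpha,\gamma),\qquad
E(\alpha,\gamma)=\prod_p\Big(1-\frac1{p^{1+\alpha+\gamma}}+\frac1{p^{1+2\gamma}}\Big),
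\]
where the second product is continued by writing
\[
E(-\alpha,\gamma)=\frac1{\zeta(1-\alpha+\gamma)}\prod_p\Big(1+\frac{p^{-1-2\gamma}}{1-p^{-1+\alpha-\gamma}}\Big).
\]
At $\alpha=\gamma=r$ every factor of $E(\alpha,\gamma)$ equals $1$, while $1/\zeta(1-\alpha+\gamma)$ vanishes and has $\alpha$-derivative $-1$. Differentiating gives the lemma.
\end{proof}

\section{The predicted weighted 1-level density}\label{sec:pred}

\begin{proof}[Proof of Theorem \ref{thm:pred}]
Under GRH, the argument principle and the functional equation give
\begin{equation}\label{eq:contour}
D(\phi)=G(\phi)+\frac1{\pi i}\int_{(\eta)}\mathcal R'(r)g(r)\,dr,\qquad \eta\asymp\frac1{\log R}.
\end{equation}
On this line $(L'/L)(\frac12+r,f)\ll\log^2(R+|r|)$. By \eqref{eq:g}, the part beyond the range of the conjecture is negligible, and the conjectural error contributes $O((kN)^{-1/2+\gep})$. Inserting Lemma \ref{lem:recipe} and using \eqref{eq:g} gives $W(\phi)+M(\phi)$.

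It remains to bound $M(\phi)$. The beta integral shows that $|\Gamma(a+it)/\Gamma(b+it)|\le\Gamma(a)/\Gamma(b)$ for $0<a<b$. Hence $|X(r)|\le X(\eta)$ on $\Re r=\eta\in(0,k/2)$. Also $|B(r)|\le B(\eta)\ll\zeta(1+2\eta)$. Thus
\[
M(\phi)\ll\frac{X(\eta)\,\zeta(1+2\eta)\,R^{\sigma\eta}}{N^{1+\eta}\log R}.
\]
For prime $N$, take $\eta=1/\log R$ to get $O(1/N)$. For $N=1$, take $\eta=(k-1)/2$ to get $O\big((2\pi k^\sigma)^{k-1}/\Gamma(k-\frac12)\big)$, and apply Stirling's formula.
\end{proof}

\section{The weighted 1-level density from number theory}\label{sec:nt}

Let $\alpha_f(p),\beta_f(p)$ be the local roots of $L(s,f)$. The explicit formula \cite[Theorem 5.12]{IK} states, unconditionally, that
\[
D(f;\phi)=G(\phi)-\sum_p\sum_{\nu\ge1}\frac{\alpha_f(p)^\nu+\beta_f(p)^\nu}{p^{\nu/2}}F(p^\nu)\log p.
\]
For $p\nmid N$ the numerator is $\gl_f(p^\nu)-\gl_f(p^{\nu-2})$, with $\gl_f(p^{-1})=0$. The prime $p=N$ contributes $O(1/N)$, both here and in $W(\phi)$. Collecting the coefficient of each $\gl_f(n)$, we get
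\begin{equation}\label{eq:explicit}
D(f;\phi)=W(\phi)-S_f+O(1/N),\qquad S_f=\sum_n\frac{a(n)\gl_f(n)}{\sqrt n},
\end{equation}
with no error term if $N=1$. Here
\[
a(n)=\Big(F(n)-\frac{F(np^2)}p\Big)\log p\qquad(n=p^\nu,\ \nu\ge1,\ p\nmid N),
\]
and $a(n)=0$ otherwise. The sequence $a(n)$ is bounded and supported on $1<n\le P$, where $P=R^\sigma$. Moreover
\begin{equation}\label{eq:a}
\sum_n|a(n)-\Lambda(n)F(n)|\ll1+\sum_{p\le P}\frac1p\ll\log R,
\end{equation}
because each prime $p$ has at most $\log P/\log p$ powers up to $P$.

\subsection{Prime level}\label{sec:prime}

Write $S(m,n;c)=\sum^*_{d\bmod c}e((m\overline d+nd)/c)$ for the Kloosterman sum, where the star restricts to reduced residues. Parseval's identity and the evaluation $\sum^*_be(bd/c)=\mu(c)$ for $(d,c)=1$ give
\begin{equation}\label{eq:parseval}
\sum_{b\bmod c}|S(m,b;c)|^2=c\,\varphi(c),\qquad
\Big|\sideset{}{^*}\sum_{b\bmod c}S(m,b;c)\Big|\le\varphi(c).
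\end{equation}

\begin{lem}\label{lem:kloos}
For $m,c\ge1$ and $x\ge2$,
\[
\sum_{n\le x}\Lambda(n)S(m,n;c)\ll(c\sqrt x+x\sqrt c)\log x.
\]
Under GRH for Dirichlet $L$-functions the sum is $O(c\sqrt x\log^2(cx)+x)$.
\end{lem}

\begin{proof}
Let $\psi(x;c,b)$ be the sum of $\Lambda(n)$ over $n\le x$ with $n\equiv b\bmod c$, and let $\chi_0$ be the principal character modulo $c$. For any $t\ge0$, Cauchy--Schwarz and \eqref{eq:parseval} give
\begin{equation}\label{eq:CS}
\Big|\sum_{n\le x}\Lambda(n)S(m,n;c)\Big|\le c\,\Big(\sum_{b\bmod c}\big(\psi(x;c,b)-t\chi_0(b)\big)^2\Big)^{1/2}+t\varphi(c).
\end{equation}
For the first claim take $t=0$, and use $\psi(x;c,b)\le(1+x/c)\log x$ and $\sum_b\psi(x;c,b)\ll x$.

For the second take $t=x/\varphi(c)$. By orthogonality, the reduced classes contribute
\[
\frac1{\varphi(c)}\sum_{\chi\bmod c}\Big|\sum_{n\le x}\Lambda(n)\chi(n)-x\,1_{\chi=\chi_0}\Big|^2
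\]
to the sum of squares. Under GRH each term is $O(x\log^4(cx))$ \cite[Theorem 13.7]{MV}. The other classes contain only powers of primes dividing $c$, whose total mass is $O(\log^2(cx))$.
\end{proof}

\begin{lem}\label{lem:twist}
Let $N$ be prime, $\sigma<2$, $N\nmid m$ and $m\le N^{2-\sigma}$. Then
\[
\sum_f\omega_f\gl_f(m)S_f=\frac{a(m)}{\sqrt m}+O\Big(\sqrt m\,\big(N^{\sigma/2-1+\gep}+N^{\sigma-3/2+\gep}\big)\Big).
\]
Under GRH for Dirichlet $L$-functions the term $N^{\sigma-3/2+\gep}$ may be omitted.
\end{lem}

\begin{proof}
Put $\mathcal J(z)=J_{k-1}(z)/z$. By the Petersson formula (Lemma \ref{lem:pet}), the left side is
\[
\frac{a(m)}{\sqrt m}+8\pi^2i^k\sqrt m\sum_{N\mid c}\frac{T_c}{c^2}+O\big(N^{-1+\gep}\sqrt P\big),
\]
where
\[
T_c=\sum_{n\le P}a(n)S(m,n;c)\,\mathcal J\Big(\frac{4\pi\sqrt{mn}}c\Big).
\]
Since $mP\ll N^2\le c^2$, the argument of the entire function $\mathcal J$ stays in a fixed bounded interval. So $x\mapsto F(x)\mathcal J(4\pi\sqrt{mx}/c)$ has supremum and total variation $O(1)$ on $[1,P]$. By \eqref{eq:a}, replacing $a(n)$ by $\Lambda(n)F(n)$ changes $T_c$ by $O(c\log R)$. Partial summation and Lemma \ref{lem:kloos} now give
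\[
T_c\ll(c\sqrt P+P\sqrt c)\log^2c.
\]
Under GRH the term $P\sqrt c$ is absent, since $P\ll c\sqrt P$. Hence the multiples $c$ of $N$ up to $N^{10}$ contribute
\[
\ll\Big(\frac{\sqrt P}N+\frac P{N^{3/2}}\Big)\log^3N
\]
to $\sum T_c/c^2$, again without the second term under GRH. For $c>N^{10}$, Weil's bound \eqref{eq:weil} gives $T_c\ll P\sqrt m\,c^{3/5}\ll N^2c^{3/5}$, and these $c$ contribute $O(N^{-2})$. As $P\asymp N^\sigma$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Lemma \ref{lem:pet} with $m=n=1$, together with \eqref{eq:weil}, gives $\omega=1+O(1/N)$. Average \eqref{eq:explicit} and apply Lemma \ref{lem:twist} with $m=1$. Since $a(1)=0$ and $M(\phi)\ll1/N$, both claims follow.
\end{proof}

\subsection{Level one and Hypothesis S}\label{sec:one}

This subsection is used only for Theorem \ref{thm:weight}. The estimate for $D(\phi)-W(\phi)$ with $\sigma<1$ is due to \cite[Theorem 1.3]{DFS1}. The average over $k$ starts from the same Fourier expansion as \cite[\S8]{ILS}, and we apply \eqref{eq:S} as in \cite[\S10]{ILS} and \cite{MMM}. The paper \cite{MMM} stops at $\sigma<5/2$ because of the remainder in an asymptotic formula for the averaged Bessel function. The next lemma replaces that formula and has no remainder, so we get a power saving for $\sigma<8/3$.

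\begin{lem}\label{lem:bessel}
Let $H$ be real, smooth and supported in a fixed compact subset of $(0,\infty)$, with $H^{(j)}\ll_j1$. For $x>0$,
\[
\sum_{k\ {\rm even}}i^kH\Big(\frac{k-1}K\Big)J_{k-1}(x)=-\Im\big(e^{ix}V(x)\big),\qquad
V(x)=\int_{\mathbb R}\widehat H(t)e^{-2ix\sin^2(\pi t/K)}dt.
\]
For each $j\ge0$ and large $K$ we have $V(x)\ll_j(x/K^2)^j$ and $V'(x)\ll K^{-2}$.
\end{lem}

\begin{proof}
The Jacobi--Anger expansion reads
\[
\sin(x\cos\theta)=-\sum_{k\in2\mathbb Z}i^kJ_{k-1}(x)e^{i(k-1)\theta}.
\]
Put $\theta=2\pi t/K$ and integrate against $\widehat H(t)$, whose even part is real. This gives the identity. Now expand the exponential in $V$ by Taylor's formula, with remainder $O((xt^2/K^2)^j)$. The Taylor polynomial is a linear combination of the functions $e(\nu t/K)$ with $|\nu|<j$. These integrate against $\widehat H$ to $H(\nu/K)=0$. The bound for $V'$ follows by differentiating under the integral.
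\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
By Lemma \ref{lem:pet} and the bounds $|S(1,n;c)|\le c$ and $|J_{k-1}(x)|\le(x/2)^{k-1}/(k-1)!$, we have $\omega=1+O(k^{-A})$. So \eqref{eq:explicit} gives
\begin{equation}\label{eq:one}
D(\phi)-W(\phi)=-2\pi i^k\sum_{c,n}\frac{a(n)S(1,n;c)}{c\sqrt n}J_{k-1}\Big(\frac{4\pi\sqrt n}c\Big)+O(k^{-A}).
\end{equation}
By the same bounds the double sum is $O\big(k^\sigma(2\pi k^\sigma)^{k-1}/(k-1)!\big)$. Together with Theorem \ref{thm:pred}, this proves the first claim.

Next we show that $\langle M(\phi)\rangle_K\ll K^{-A}$ for every $\sigma$. Take $\eta=1$ in the integral defining $M(\phi)$. By \eqref{eq:g} we may truncate it to $|\Im r|\le\sqrt K$. The truncated integral is holomorphic in $k$ within distance $\sqrt K$ of the range of summation. It is $O(K^{2\sigma})$ there, since $g(r)=\int\hphi(u)k^{2ur}du\ll K^{2\sigma}$ and, by Stirling's formula, $X(r)\ll K^{-2}$. Its $j$th derivative in $k$ is therefore $O(K^{2\sigma-j/2})$. As $i^k$ alternates in sign, summing by parts $j$ times, with $j$ large, gives the assertion.

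It remains to average \eqref{eq:one}. Apply Lemma \ref{lem:bessel} to $H(u)=h(u)a(n)$, where $a(n)$ is formed with $R=(Ku+1)^2$. The derivatives of $H$ are bounded uniformly in $n$, and $H=0$ unless $n\ll K^{2\sigma}$. Denoting its transform by $V_n$, we get
\begin{equation}\label{eq:avg}
\langle\mathcal E\rangle_K\ll\frac1K\sum_c\frac1c\Big|\sum_n\frac{S(1,n;c)}{\sqrt n}\,e\Big(\frac{2\sqrt n}c\Big)V_n\Big(\frac{4\pi\sqrt n}c\Big)\Big|+K^{-A}.
\end{equation}
Here $V_n(4\pi\sqrt n/c)\ll_j(K^{\sigma-2}/c)^j$, so the terms with $c>C:=K^{\sigma-2+\gep}$ contribute $O(K^{-A})$. If $\sigma<2$ these are all the terms, which proves the second claim.

Finally let $\sigma\ge2$ and $c\le C$. Replace $a(n)$ by $F(n)\log n$ at primes $n\nmid c$ and by $0$ elsewhere. This changes the inner sum by $O(c\log K)$, and so changes \eqref{eq:avg} by $O(CK^{-1}\log K)$. For real $y\ge1$ let $V_y$ now be the transform of $h(u)F(y)\log y$. Lemma \ref{lem:bessel}, applied to this function and to $y$ times its $y$-derivative, gives
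\[
\frac d{dy}\Big(y^{-1/2}V_y\Big(\frac{4\pi\sqrt y}c\Big)\Big)\ll y^{-3/2}\Big(1+\frac{\sqrt y}{cK^2}\Big)\ll y^{-3/2}\,\frac Cc.
\]
By \eqref{eq:S} and partial summation, the primes in a reduced class $b\bmod c$ contribute $O(|S(1,b;c)|K^\gep C/c)$ to the inner sum. By \eqref{eq:parseval}, $\sum_b|S(1,b;c)|\le c^{3/2}$. Hence
\[
\langle\mathcal E\rangle_K\ll K^{-1+\gep}\sum_{c\le C}\frac C{\sqrt c}\ll K^{-1+\gep}C^{3/2},
\]
which is the third claim.
\end{proof}

\section{The unweighted 1-level density}\label{sec:unwt}

We now prove Theorem \ref{thm:unwt}. Throughout this section $N$ is prime.

\subsection{Removing the weights}

Put
\[
Z(s,f)=\sum_{\ell\ge1}\frac{\gl_f(\ell^2)}{\ell^s}=\frac{L(s,\sym^2f)}{(1-N^{-2s})\zeta(2s)}.
\]
The function $L(s,\sym^2f)$ is entire and grows polynomially in vertical strips \cite[\S5.12]{IK}. We quote three unconditional facts.
\begin{itemize}
\item The Rankin--Selberg formula \cite[Lemma 2.5]{ILS} says that $\omega_fZ(1,f)=\kappa$, where $\kappa=12N/((k-1)(N^2-1))$.
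\item By \cite{HL}, $\omega_f\ll N^{-1+\gep}$.
\item By \cite[Theorem 1.1]{IM}, $\sum_f|L(s,\sym^2f)|^2\ll|s|^{A_0}N^{1+\gep}$ on $\Re s=1/2$, for an absolute constant $A_0$.
\end{itemize}

\begin{rek}
The third fact is immediate from GRH for $L(s,\sym^2f)$. That hypothesis underlies \cite[Lemma 2.12]{ILS}, which Miller uses at this point. We cite \cite{IM} only because the hypothesis is not listed in his theorem.
\end{rek}

Fix a smooth function $w$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Its Mellin transform $\widetilde w(s)$ decays rapidly on vertical lines, and its only pole is at $0$, simple with residue $1$. Mellin inversion and a shift of contour give, for $Y\ge1$,
\[
Z_Y(f):=\sum_\ell\frac{\gl_f(\ell^2)}\ell\,w\Big(\frac\ell Y\Big)=Z(1,f)+\frac1{2\pi i}\int_{(-1/2)}Z(1+s,f)\widetilde w(s)Y^sds.
\]
Recall that $1/\zeta(1+it)\ll\log(2+|t|)$, and that $|H_k^\ast(N)|=(k-1)N/12+O(1)$ by the dimension formula. Cauchy--Schwarz and the last two facts then give
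\[
\sum_f\omega_f\,|Z(1,f)-Z_Y(f)|\ll N^\gep Y^{-1/2}.
\]
Also $S_f\ll\log N$, by Remark \ref{rek:trivial} and \eqref{eq:explicit}. Take $Y=N^{(2-\sigma)/3}$. Lemma \ref{lem:twist} applies to $m=\ell^2$ for every $\ell\le Y$, so
\begin{align*}
\kappa\sum_fS_f&=\sum_f\omega_fZ_Y(f)S_f+O\big(N^\gep Y^{-1/2}\big)\\
&=\sum_\ell\frac{a(\ell^2)}{\ell^2}\,w\Big(\frac\ell Y\Big)+O\big(YN^{\sigma/2-1+\gep}+N^\gep Y^{-1/2}\big).
\end{align*}
Both errors are $O(N^{-(2-\sigma)/6+\gep})$. Removing $w$ costs $O(1/Y)$, and $\kappa|H_k^\ast(N)|=1+O(1/N)$. Thus \eqref{eq:explicit} gives
\begin{equation}\label{eq:unwt}
D^{\unwt}(\phi)=W(\phi)-\sum_\ell\frac{a(\ell^2)}{\ell^2}+O\big(N^{-(2-\sigma)/6+\gep}\big).
\end{equation}
For $p\ne N$ and $j\ge1$, the coefficient of $F(p^{2j})\log p$ on the right is $p^{1-2j}-p^{-2j}$. So the main term is $W^{\unwt}(\phi)+O(1/N)$, as required.

To compare with $D(\phi)$, insert $F(x)=2\hphi(0)/\log R+O(\log x/\log^2R)$ into the sum over $\ell$ in \eqref{eq:unwt}. Since $(1-1/p)\sum_{j\ge1}p^{-2j}=1/(p(p+1))$, the last assertion of the theorem follows from Theorem \ref{thm:level}.

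\subsection{The unweighted prediction}

Without the weights, step (2) of the recipe replaces $\gl_f(n)$, for $N\nmid n$, by $n^{-1/2}$ if $n$ is a square and by $0$ otherwise. The series in \eqref{eq:local} becomes $(1-x^2/p)^{-1}$. The local factor still equals $1$ at $\alpha=\gamma=r$, and its $\alpha$-derivative there is
\[
\Big(1-\frac{1-x^2}{1-x^2/p}\Big)\log p=\sum_{j\ge1}\frac{(p-1)\log p}{p^{2j+2jr}}.
\]
By \eqref{eq:g} and the unweighted form of \eqref{eq:contour}, these terms yield $W^{\unwt}(\phi)+O(1/N)$. In the term containing $X(r)$, the factor of $B(r)$ at $p$ is replaced by
\[
\frac{p^{-2r}}{1-1/p}+\frac{1-p^{-2r}}{1-p^{2r-2}}=1+\frac1{(p-1)p^{2r}}+O(p^{-3/2})\qquad(0<\Re r\le\tfrac14).
\]
That term therefore contributes $O(1/N)$, exactly as in \S\ref{sec:pred}. This completes the proof of Theorem \ref{thm:unwt}. \qed

\appendix

\section{The Petersson formula}\label{sec:pet}

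We use Deligne's bound $|\gl_f(n)|\le\tau(n)$ and Weil's bound \cite[Corollary 11.12]{IK}
\begin{equation}\label{eq:weil}
|S(m,n;c)|\le\tau(c)\,(m,n,c)^{1/2}c^{1/2}.
\end{equation}

\begin{lem}\label{lem:pet}
Let $k$ be fixed, $N$ prime and $N\nmid mn$. Then
\[
\sum_f\omega_f\gl_f(m)\gl_f(n)=\delta_{m,n}+2\pi i^k\sum_{N\mid c}\frac{S(m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big)+O\Big(\frac{\tau(m)\tau(n)}N\Big).
\]
For $N=1$ the formula holds for all $k$, $m$ and $n$ with no error term.
\end{lem}

\begin{proof}
This is well known; we include the standard argument by integration over a strip. Write cusp forms as $v(z)=\sum a_v(n)n^{(k-1)/2}e(nz)$. The classical Petersson formula \cite[Proposition 14.5]{IK} says that the right side, without the error term, equals $\sum_v\omega_v\overline{a_v(m)}a_v(n)$. Here $v$ runs over any orthogonal basis of the cusp forms of weight $k$ and level $N$. This settles $N=1$.

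For prime $N$, the oldforms are the orthogonal sum of the planes spanned by $f_0(z)$ and $f_0(Nz)$, where $f_0$ runs over the finitely many eigenforms of level one. A form $v$ in such a plane has $a_v(n)=a_v(1)\gl_{f_0}(n)$ for $N\nmid n$. The strip $0\le x<1$, $y>1/N$ injects into $\Gamma_0(N)\backslash\mathbb H$. Parseval's identity and Rankin's estimate $\sum_{n<N}\gl_{f_0}(n)^2\gg N$ \cite{Ra} therefore give
\[
(v,v)_N\ge\sum_{n<N}|a_v(n)|^2\int_1^\infty e^{-4\pi u}u^{k-2}du\gg N|a_v(1)|^2.
\]
So $\omega_v|a_v(1)|^2\ll1/N$, and each of the $O(1)$ oldforms in the basis contributes $O(\tau(m)\tau(n)/N)$.
\end{proof}

\end{document}
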